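\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\calX}{\mathcal X}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dott}{\,\cdot\,}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\sCH}{s-CH}
\DeclareMathOperator{\vol}{vol}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
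\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Complex algebro-geometric CH solutions]{Quasi-Periodicity and Life Span of Complex-Valued Algebro-Geometric Solutions of the Camassa--Holm Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the algebro-geometric initial value problem for the Camassa--Holm (CH) hierarchy globally and without reality conditions. On a nonsingular curve of genus $n$, the stationary problem is solvable on the whole line for almost every divisor, and every solution with bounded derivatives is quasi-periodic with $k\le n$ basic frequencies. The curves carrying such a solution form a set of Hausdorff dimension exactly $2n+2+k$. In the generic case $k=n$, a CH flow is global if and only if a certain vector, computed from periods of the curve, is real. Otherwise the solution blows up in both time directions, and its life span is a chord of a convex domain of volume at most $\det(\Im\tau)$, with $\tau$ a period matrix of the curve.
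\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The Camassa--Holm (CH) equation \cite{CH93}, written in the scaling of \cite{GH03} as
\begin{equation}\label{1.1}
m_t+2um_x+4u_xm=0,\quad m=4u-u_{xx},
\end{equation}
is the first nonlinear member of an integrable hierarchy whose algebro-geometric solutions are attached to the hyperelliptic curves
\begin{equation}\label{1.2}
\calK_n\colon y^2=zQ(z),\quad Q(z)=\prod_{\nu=1}^{2n+1}(z-E_\nu).
\end{equation}
Such solutions were constructed, for instance, in \cite{ACFHM}, \cite{AF}, \cite{CM}, \cite{GH03}, and \cite{Qi}. Gesztesy and Holden \cite{GH03} treat the entire hierarchy for complex-valued $u$. They obtain theta function representations under the standing assumption that $u$ and its $x$-derivatives are bounded. They also solve the algebro-geometric initial value problem locally, on sets where the auxiliary eigenvalues stay distinct and nonzero (\cite[Thms.\ 3.11, 4.10]{GH03}). This leaves open which curves admit bounded solutions, what these solutions look like, and how long they exist.

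The global results known to us concern real-valued solutions. The isospectral torus of smooth real solutions and solutions with cusps are described in \cite{GH08}, reality and smoothness conditions are derived from Fay's identity in \cite{KK}, and the two-component hierarchy and periodic multi-peakons are treated in \cite{EGHKT} and \cite{EK}. A recent local result is the density of jets of finite-gap solutions \cite{QS}. For complex-valued data, global solvability for a set of divisors of full measure was proved for the Toda and Ablowitz--Ladik hierarchies in \cite{GHT} and \cite{GHMT}, and singularities of complex periodic KdV flows were analyzed by Birnir \cite{Bi}. In those cases the motion on the Jacobian is linear. The CH flows are linear only in coordinates that are infinitely multivalued and ramified (cf.\ \cite{AF}, \cite[Lemma 3.6]{GH03}), and we are not aware of a corresponding global theory.

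Our results for a nonsingular curve \eqref{1.2} are the following.

(i) The stationary initial value problem has a solution on all of $\bbR$ for almost every initial divisor (Theorem \ref{t3.1}).

(ii) Every stationary solution with bounded derivatives is quasi-periodic with $k\le n$ basic frequencies (Theorem \ref{t3.2}). This theorem also covers singular curves, where the only other possibility is degeneration to lower genus as $x\to\pm\infty$.

(iii) The set of $(E_1,\dots,E_{2n+1})\in\bbC^{2n+1}$ admitting such a solution with $k$ basic frequencies has Hausdorff dimension exactly $2n+2+k$ (Theorem \ref{t3.4}). Hence almost no curve admits a bounded solution. On the other hand, the curves that do admit one form a family of dimension $3n+2$, compared to $2n+1$ for real curves.

(iv) A time-dependent solution for which $m$ stays bounded in one time direction is global and quasi-periodic in $(x,t)$ (Theorem \ref{t4.2}). If $k=n$, we determine the exact interval of existence for every flow of the hierarchy. It is either $\bbR$ or bounded, and a condition on periods decides which (Theorem \ref{t4.3}). The second case is the generic one (Theorem \ref{t4.4}), in contrast to the Toda and Ablowitz--Ladik hierarchies.

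We work with polynomial Lax matrices in place of individual auxiliary eigenvalues, as in Mumford \cite{Mu} and in \cite{GHT}, so that collisions play no role. The linearizing Abelian integrals are those of \cite{AF} and \cite{GH03}. The proof of (i) adapts a capacity argument for measure preserving flows that goes back to Aizenman \cite{Ai}. That of (ii) is a variant of the Liouville--Arnold argument for incomplete flows. Behind (iii) is a nondegeneracy property of periods of the kind proved for KdV by Krichever and by Bikbaev and Kuksin (see \cite{BK}). The convexity in (iv) comes from Bochner's tube theorem, as in the theory of amoebas \cite{GKZ}.

Two questions are not settled here. If $k<n$ and the solution is not quasi-periodic in $(x,t)$, we show that $m$ is unbounded in both time directions, but not whether blow-up occurs in finite time. For singular curves we do not determine the precise asymptotics as $x\to\pm\infty$.

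Section \ref{s2} recalls the hierarchy and rewrites it as a family of commuting vector fields. Sections \ref{s3} and \ref{s4} contain the stationary and the time-dependent results. Appendix \ref{A} analyzes bounded orbits of the vector fields, and Appendix \ref{B} studies the dependence of periods on the branch points. The appendices use only Section \ref{s2}.

\section{The CH hierarchy, commuting flows, and Abelian integrals}\label{s2}

Let $C_b^\infty(\bbR)$ denote the smooth complex-valued functions on $\bbR$ that are bounded together with all their derivatives. We always write $m=4u-u_{xx}$.

\begin{hypothesis}\label{h2.1}
In the stationary case $u\in C_b^\infty(\bbR)$. In the time-dependent case $u\in C^1(I;C_b^\infty(\bbR))$ for an open interval $I$ containing $0$.
\end{hypothesis}

For a polynomial or formal series $F$ in $z$ with $x$-dependent coefficients, put
\begin{equation}\label{2.1}
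\calR(F)=\tfrac14F_x^2-\tfrac12FF_{xx}+(1+z^{-1}m)F^2.
\end{equation}
Then
\begin{equation}\label{2.2}
\partial_x\calR(F)=-\tfrac12F\big(F_{xxx}-4(1+z^{-1}m)F_x-2z^{-1}m_xF\big).
\end{equation}
If $F=\sum_{\ell\ge0}f_\ell z^{-\ell}$ with $f_0=1$, the coefficient of $z^{-\ell}$ in $\calR(F)$, $\ell\in\bbN$, has the form
\begin{equation}\label{2.3}
\tfrac12(4f_\ell-f_{\ell,xx})+\big(\text{polynomial in $m$ and $f_j,f_{j,x},f_{j,xx}$, $j<\ell$}\big).
\end{equation}
Since $4-\partial_x^2$ is invertible on $C_b^\infty(\bbR)$, there is a unique series $\sum\hat f_\ell z^{-\ell}$ with $\hat f_0=1$ and $\hat f_\ell\in C_b^\infty(\bbR)$ on which $\calR$ takes the value $1$. One finds $\hat f_1=-2u$. These are the homogeneous coefficients of \cite[Thm.\ B.1]{GH03}. Given complex constants $c_\ell$ and $\tilde c_\ell$ with $c_0=\tilde c_0=1$, set $f_\ell=\sum_{j\le\ell}c_{\ell-j}\hat f_j$ and $\tilde f_\ell=\sum_{j\le\ell}\tilde c_{\ell-j}\hat f_j$. By \eqref{2.2},
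\begin{equation}\label{2.4}
f_{\ell+1,xxx}-4f_{\ell+1,x}=4mf_{\ell,x}+2m_xf_\ell.
\end{equation}
The stationary and the time-dependent hierarchy are
\begin{align}
\sCH_n(u)&=-2mf_{n,x}-m_xf_n=0,\label{2.5}\\
\CH_r(u)&=m_t-2m\tilde f_{r,x}-m_x\tilde f_r=0.\label{2.6}
\end{align}
A flow is called homogeneous if $\tilde c_1=\dots=\tilde c_r=0$. The homogeneous flow with $r=1$ is \eqref{1.1}.

By \eqref{2.2} and \eqref{2.4}, equation \eqref{2.5} implies that $F=\sum_{\ell=0}^nf_\ell z^{n-\ell}$ satisfies
\begin{equation}\label{2.7}
z\calR(F)=Q
\end{equation}
for an $x$-independent monic polynomial $Q$ of degree $2n+1$. We write $Q$ as in \eqref{1.2} and define $\hat c_j=\hat c_j(E)$, $E=(E_1,\dots,E_{2n+1})$, by
\begin{equation}\label{2.8}
\prod_{\nu=1}^{2n+1}(1-E_\nu/z)^{-1/2}=\sum_{j\ge0}\hat c_jz^{-j},\quad \hat c_j=0\text{ for }j<0.
\end{equation}
Conversely, suppose a monic polynomial $F$ with coefficients $f_\ell\in C_b^\infty(\bbR)$ satisfies \eqref{2.7}. Then $\calR$ takes the value $1$ on $z^{-n}F\sum\hat c_jz^{-j}$, and so
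\begin{equation}\label{2.9}
\hat f_s=\sum_{j=0}^n\hat c_{s-j}f_j,\quad s\in\bbN_0.
\end{equation}
Thus $F$ is determined by $u$ and $Q$, and \eqref{2.5} follows from \eqref{2.2}. In this situation we call $u$ a \emph{stationary solution associated with $Q$}. This term always includes Hypothesis \ref{h2.1}.

From now on $n\in\bbN$. Consider triples $p=(F,K,N)\in\bbC^{3n+1}$ of polynomials, where $F=\sum_{\ell=0}^nf_\ell z^{n-\ell}$ and $N$ are monic of degrees $n$ and $n+1$, and $\deg K\le n-1$. Let $\calM$ be the open set on which $F(0)N(0)\ne0$. For $Q(0)\ne0$,
\begin{equation}\label{2.10}
\calX=\{(F,K,N)\mid zK^2+FN=Q\}
\end{equation}
is a closed subset of $\bbC^{3n+1}$ contained in $\calM$. A point is called \emph{regular} if $F,K,N$ have no common zero, and $\calX_\reg$ is the set of regular points of $\calX$. A common zero is a multiple zero of $Q$. On $\calM$ we regard $Q=zK^2+FN$ as a function of $p$ and introduce the functions
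\begin{equation}\label{2.11}
m=\frac{N(0)}{F(0)}=\frac{Q(0)}{f_n^2},\quad u=-\frac12f_1-\frac14\sum_{\nu=1}^{2n+1}E_\nu,
\end{equation}
and the vector field $D_0$ given by
\begin{equation}\label{2.12}
D_0F=2K,\quad zD_0K=(z+m)F-N,\quad D_0N=-2(z+m)K.
\end{equation}
For $0\le j\le n$, let
\[
F_j=\sum_{\ell=0}^jf_\ell z^{j-\ell},\quad K_j=\tfrac12D_0F_j,\quad N_j=(z+m)F_j-zD_0K_j,
\]
and define
\begin{equation}\label{2.13}
D_jF=2(F_jK-K_jF),\quad zD_jK=N_jF-F_jN,\quad D_jN=2(K_jN-N_jK).
\end{equation}
For $j=0$ this is \eqref{2.12}. Since $(F_n,K_n,N_n)=(F,K,N)$, one has $D_n=0$. Up to a constant gauge transformation, \eqref{2.13} is the Lax equation in \cite[Lemma 4.3]{GH03}.

\begin{lemma}\label{l2.2}
The $D_j$ are holomorphic vector fields on $\calM$. They annihilate $Q$, their flows preserve the set of regular points, and
\begin{equation}\label{2.14}
m=4u-D_0^2u,\quad D_jm=2mD_0f_j+f_jD_0m.
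\end{equation}
At regular points the map $p\mapsto Q$ is a submersion and $D_0,\dots,D_{n-1}$ are linearly independent. Hence they form a frame on the $n$-dimensional complex manifold $\calX_\reg$.
\end{lemma}

\begin{proof}
As $z\to\infty$, the differences $F_j-z^{j-n}F$ and $K_j-z^{j-n}K$ are $O(z^{-1})$, and $N_j-z^{j-n}N=O(1)$. So the right-hand sides in \eqref{2.13} have degrees at most $n-1$, $n$, and $n$. The middle one vanishes at $z=0$ because $N_j(0)=mF_j(0)$ and $N(0)=mF(0)$. Thus $D_j$ is well defined, and $D_jQ=0$ follows by substitution. For $z_0\ne0$, the values of $F,K,N$ at $z_0$ obey a linear homogeneous system along $D_j$, so common zeros persist.

Insert $N=(z+m)F-\frac z2D_0^2F$ into $zK^2+FN=Q$. The coefficient of $z^{2n}$ gives the first identity in \eqref{2.14}. Taking $z=0$ in \eqref{2.13} gives $D_jf_n=f_jD_0f_n-f_nD_0f_j$, and the second identity follows from $m=Q(0)f_n^{-2}$.

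At a regular point $F$, $zK$, and $N$ are coprime. Given $\delta Q$ of degree at most $2n$, one can therefore solve $N\delta F+2zK\delta K\equiv\delta Q$ modulo $F$ with $\delta F,\delta K$ of degree less than $n$. The difference of the two sides is $F\delta N$ with $\deg\delta N\le n$. This proves the submersion property. Finally, suppose $\sum_{j<n}w_jD_j=0$ at a regular point, and put $\widetilde F=\sum_{j<n}w_jF_j$. By \eqref{2.13}, $F$ divides $\widetilde FK$ and $\widetilde FN$, and hence $\widetilde F$. Since $\deg\widetilde F<n$, all $w_j$ vanish.
\end{proof}

We will often assume that $\calK_n$ is nonsingular, that is,
\begin{equation}\label{2.15}
E_1,\dots,E_{2n+1}\in\bbC\setminus\{0\}\text{ are pairwise distinct.}
\end{equation}
Then $\calX=\calX_\reg$. Let $P_0=(0,0)$, let $P_{\infty_\pm}$ be the two points at infinity, and put $\calK_n^\circ=\calK_n\setminus\{P_{\infty_\pm}\}$. We identify the Jacobian $J$ with the set of divisor classes of degree $n$. The classes of the positive divisors containing a given point form a translate of the theta divisor. Let $\Theta$ be the union of the three translates belonging to $P_0$ and $P_{\infty_\pm}$. To $p\in\calX$ one assigns the divisor
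\begin{equation}\label{2.16}
\calD_p=\sum_{i=1}^n\hat\mu_i,\quad \hat\mu_i=(\mu_i,-\mu_iK(\mu_i)),\quad F=\prod_{i=1}^n(z-\mu_i).
\end{equation}
The differentials $\frac12z^\ell dz/y$, $0\le\ell\le n$, are holomorphic on $\calK_n^\circ$. Summing them over the points of $\calD_p$ produces closed holomorphic one-forms
\[
\sigma_\ell=\frac12\sum_{i=1}^n\frac{\mu_i^\ell\,d\mu_i}{y(\hat\mu_i)}
\]
on $\calX$. The forms $\sigma_0,\dots,\sigma_{n-1}$ come from a basis of translation invariant forms on $J$.

\begin{lemma}\label{l2.3}
Assume \eqref{2.15}. Then $p\mapsto[\calD_p]$ maps $\calX$ biholomorphically onto $J\setminus\Theta$, and
\begin{equation}\label{2.17}
\sigma_{n-s}(D_j)=\delta_{s,j},\quad \sigma_0(D_j)=-f_j/f_n,\quad 0\le s,j\le n-1.
\end{equation}
Moreover, the fields $D_j$ commute on all of $\calM$.
\end{lemma}

\begin{proof}
We use the Jacobi--Mumford correspondence \cite[Ch.\ IIIa, \S1]{Mu}. A positive divisor of degree $n$ is nonspecial if and only if it does not contain a full fiber of $z$. Given a nonspecial divisor avoiding $P_0$ and $P_{\infty_\pm}$, define $F$ by its projection. Let $K$ be the unique polynomial of degree less than $n$ for which $y+zK$ vanishes on the divisor, multiplicities included. Then $F$ divides $Q-zK^2$, and the quotient is $N$. This inverts the holomorphic map $p\mapsto\calD_p$. The Abel map is biholomorphic on nonspecial divisors, and a special class contains a positive divisor through any prescribed point. This proves the first claim.

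On the dense set where the $\mu_i$ are distinct and differ from the $E_\nu$, setting $z=\mu_i$ in \eqref{2.13} yields the Dubrovin equations
\begin{equation}\label{2.18}
D_j\mu_i=\frac{2F_j(\mu_i)\,y(\hat\mu_i)}{\mu_i\,F_z(\mu_i)}.
\end{equation}
Thus $\sigma_\ell(D_j)$ is the sum of the residues of $z^{\ell-1}F_j/F$ at the zeros of $F$. Since $F_j/F=z^{j-n}+O(z^{-n-1})$, the residue theorem gives \eqref{2.17}. The frame dual to a coframe of closed forms is commutative. So the $D_j$ commute wherever \eqref{2.15} holds, and this is a dense subset of $\calM$.
\end{proof}

For $w=(w_0,\dots,w_{n-1})\in\bbC^n$, write $D^w=\sum w_jD_j$, and let $\Phi_w$ be the time-one map of $D^w$. Put $e_0=(1,0,\dots,0)$. A loop in $\calX$ traces out a cycle $\gamma\in H_1(\calK_n^\circ,\bbZ)$, and the integrals of $\sigma_n,\dots,\sigma_1$ over the loop form the vector
\begin{equation}\label{2.19}
\Pi(\gamma)=\Big(\frac12\int_\gamma\frac{z^{n-s}dz}{y}\Big)_{s=0}^{n-1}\in\bbC^n.
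\end{equation}
Let $\bar\gamma$ be the image of $\gamma$ in $H_1(\calK_n,\bbZ)=H_1(J,\bbZ)$. If $\bar\gamma=0$, then $\gamma$ is a multiple of a small circle around $P_{\infty_+}$, and $\Pi(\gamma)\in\pi i\bbZ e_0$.

\begin{lemma}\label{l2.4}
$(i)$ Let $Q(0)\ne0$. The formula $u(x)=u(\Phi_{xe_0}p)$ is a bijection between the points $p\in\calX$ whose $D_0$-orbit exists for all $x\in\bbR$ and is bounded, and the stationary solutions associated with $Q$. The orbit is bounded by a constant depending only on $Q$ and an upper bound for $\|m\|_\infty$.

$(ii)$ Let $u\in C_b^\infty(\bbR)$ be nonconstant, and let $n$ be the least order of a stationary CH equation satisfied by $u$. Then $n\ge1$, $Q(0)\ne0$, and the corresponding point $p$ is regular.
\end{lemma}

\begin{proof}
$(i)$ Along an integral curve of $D_0$ one has
\begin{equation}\label{2.20}
K=\tfrac12F_x,\quad N=(z+m)F-\tfrac z2F_{xx}.
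\end{equation}
Hence \eqref{2.10} becomes \eqref{2.7}, and $m=4u-u_{xx}$ by \eqref{2.14}. If the curve is bounded, it has compact closure in $\calM$, so all derivatives of $u$ and $f_\ell$ are bounded. Conversely, given a stationary solution, define $K$ and $N$ by \eqref{2.20}. Then \eqref{2.12} follows from \eqref{2.2}, and \eqref{2.11} from \eqref{2.7} and \eqref{2.9}. The bound follows by induction on $\ell$ from \eqref{2.3}, because $(4-\partial_x^2)^{-1}$ maps $L^\infty(\bbR)$ boundedly into $W^{2,\infty}(\bbR)$.

$(ii)$ Since $u$ is nonconstant, so is $m$, and hence $n\ge1$. Suppose that $Q(0)=mf_n^2$ vanishes, and let $\Omega$ be a component of $\{m\ne0\}$. Then $f_n=0$ on $\Omega$. Let $j<n$ be the largest index such that $f_j$ does not vanish identically on $\Omega$. By \eqref{2.4}, $mf_j^2$ is a nonzero constant on $\Omega$. So $m$ cannot vanish at an endpoint, and $\Omega=\bbR$. Then $\sCH_j(u)=0$, contradicting minimality. Finally, a common zero $z_0$ of $F,K,N$ persists for all $x$, and then $F/(z-z_0)$ solves \eqref{2.7} with $Q/(z-z_0)^2$ in place of $Q$. This also contradicts minimality.
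\end{proof}

\section{The stationary problem}\label{s3}

We begin with the initial value problem for divisors. Assume \eqref{2.15}. Every nonspecial positive divisor of degree $n$ avoiding $P_0$ and $P_{\infty_\pm}$ determines a maximal integral curve of $D_0$. This curve continues the solution of the Dubrovin equations \eqref{2.18}, $j=0$, through all collisions. Along it $u$ is real analytic and satisfies the stationary equation in the differential form \eqref{2.7}, although it need not be bounded.

\begin{theorem}\label{t3.1}
Assume \eqref{2.15}. For Lebesgue almost every initial divisor, the maximal integral curve of $D_0$ is defined for all $x\in\bbR$.
\end{theorem}

\begin{proof}
Identify $\calX$ with $J\setminus\Theta$. Let $\varrho$ and $\varrho_J$ be the measures defined by the volume forms $\sigma_1\wedge\dots\wedge\sigma_n$ and $\sigma_0\wedge\dots\wedge\sigma_{n-1}$. By \eqref{2.17}, the flow of $D_0$ preserves $\varrho$, and $d\varrho=|f_n|^2d\varrho_J$. Also by \eqref{2.17}, $f_nD_0$ is a translation invariant field on $J$. Hence the derivative $\dot\chi$ of a function $\chi\in C^\infty(J)$ along the real flow of $D_0$ satisfies
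\begin{equation}\label{3.1}
\int_\calX|\dot\chi|^2d\varrho\le C\int_J|\nabla\chi|^2d\varrho_J.
\end{equation}
The compact set $\Theta$ has finite Hausdorff measure of real codimension two. It therefore has zero $H^1$-capacity (see \cite[Sect.\ 4.7.2]{EG}; for $n=1$ use logarithmic cutoffs). So there are $\chi_i\in C^\infty(J)$, equal to $1$ near $\Theta$, which tend to $0$ in $H^1(J)$ and almost everywhere.

Let $s(p)$ be the right endpoint of the interval of existence, and put $Y=\{p\mid s(p)\le L\}$ for some $L>0$. For $p\in Y$ the curve approaches $\Theta$ as $x\uparrow s(p)$, whence
\[
|1-\chi_i(p)|^2\le L\int_0^{s(p)}|\dot\chi_i(\Phi_{xe_0}p)|^2dx.
\]
Each $\Phi_{xe_0}$ is injective and measure preserving on its domain. Integrating over $Y$ and using \eqref{3.1}, one obtains
\[
\int_Y|1-\chi_i|^2d\varrho\le CL^2\|\nabla\chi_i\|_2^2\to0.
\]
By Fatou's lemma, $\varrho(Y)=0$. Negative $x$ are handled in the same way.
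\end{proof}

We say that $u$ is \emph{quasi-periodic with $k$ basic frequencies} if $u(x)=\calU(\kappa x)$, where $\kappa\in\bbR^k$ has rationally independent components and $\calU$ is a continuous function on $\bbR^k/\bbZ^k$ that is invariant under no nontrivial translation. Then $k$ is the dimension of the hull of $u$. By Lemma \ref{l2.4}\,$(ii)$, the next theorem applies to every nonconstant solution of \eqref{2.5} in $C_b^\infty(\bbR)$.

\begin{theorem}\label{t3.2}
Let $Q(0)\ne0$, and let $u$ be the stationary solution corresponding to a point $p\in\calX_\reg$. Then one of the following holds.

$(i)$ The function $u$ is quasi-periodic with $k\le n$ basic frequencies, and $\calU$ is real analytic. More precisely, the closure of the orbit of $p$ is a torus $\calT=\{\Phi_wp\mid w\in W\}\cong W/\Lambda$. Here $W\subset\bbC^n$ is a real subspace of dimension $k$ with $e_0\in W$ and $W\cap iW=\{0\}$, and $\Lambda$ is a lattice in $W$.

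$(ii)$ Every locally uniform limit of translates $u(\dott+x_i)$, $|x_i|\to\infty$, is a stationary solution of order $n-1$, associated with $Q/(z-z_0)^2$ for some multiple zero $z_0$ of $Q$.

In particular, $(i)$ holds whenever $\calK_n$ is nonsingular.
\end{theorem}

\begin{proof}
Let $\calC$ be the closure of the orbit. Lemma \ref{lA.1} with $S=\bbR e_0$ shows that $\calC\cap\calX_\reg$ is homeomorphic to a group $W/\Lambda\cong\bbR^a\times(\bbR/\bbZ)^b$, in which the image of $\bbR e_0$ is dense. Moreover, $W\cap iW=\{0\}$, so $\dim W\le n$.

If $a=0$, then $\calC=\calC\cap\calX_\reg$ is a torus on which the flow is linear and has dense orbits. Distinct points of $\calC$ give distinct solutions by Lemma \ref{l2.4}\,$(i)$. This proves $(i)$.

If $a\ge1$, density forces $e_0$ to have a nonzero component in $\bbR^a$. The orbit then leaves every compact subset of $\calC\cap\calX_\reg$ as $|x|\to\infty$. So none of its limit points is regular. Dividing by a common zero, as in the proof of Lemma \ref{l2.4}\,$(ii)$, yields $(ii)$.
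\end{proof}

The smooth CH solitons on a constant background are examples of case $(ii)$. Next we relate the tori to the homology of the curve.

\begin{lemma}\label{l3.3}
Assume \eqref{2.15}. Let $\calT\cong W/\Lambda$ be a compact $W$-orbit in $\calX$, where $e_0\in W$ and $W\cap iW=\{0\}$. Let $\lambda_1,\dots,\lambda_k$ be a basis of $\Lambda$, and let $\gamma_j$ be the cycle traced out by the loop $\Phi_{s\lambda_j}p$, $0\le s\le1$, $p\in\calT$. Then $\lambda_j=\Pi(\gamma_j)$. The classes $\bar\gamma_j$ are linearly independent, and their mutual intersection numbers vanish. If $e_0=\sum\kappa_j\lambda_j$ and $\gamma=\sum\kappa_j\gamma_j$, then
\begin{equation}\label{3.2}
\Pi(\gamma)=e_0,\quad\int_\gamma\frac{dz}{y}\ne0.
\end{equation}
\end{lemma}

\begin{proof}
The identity $\lambda_j=\Pi(\gamma_j)$ follows from \eqref{2.17}. If $\sum l_j\bar\gamma_j=0$ with $l_j\in\bbZ$, then $\sum l_j\lambda_j\in W\cap\pi i\bbZ e_0=\{0\}$, so all $l_j$ vanish. Hence $\bar\gamma$ is a nonzero real class and cannot annihilate all holomorphic differentials. It annihilates $z^\ell dz/y$ for $1\le\ell\le n-1$, and \eqref{3.2} follows.

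The first Chern class of a theta divisor, viewed as an alternating form on $H_1(J,\bbZ)$, is the intersection form up to sign \cite[Ch.\ 2, \S\S6--7]{GrH}. Since $\calT$ misses a theta divisor, the associated line bundle is trivial on $\calT$. So the intersection form vanishes on the image of $H_1(\calT,\bbZ)$.
\end{proof}

Let $\calA_{n,k}\subset\bbC^{2n+1}$ be the set of all $E$ that satisfy \eqref{2.15} and admit a stationary solution with $k$ basic frequencies. By Theorem \ref{t3.2}, $\calA_n=\bigcup_{k=1}^n\calA_{n,k}$ consists of all nonsingular curves that admit a stationary solution at all.

\begin{theorem}\label{t3.4}
For $1\le k\le n$, the Hausdorff dimension of $\calA_{n,k}$ equals $2n+2+k$. In particular, $\calA_n$ has dimension $3n+2$ and Lebesgue measure zero.
\end{theorem}

\begin{proof}
Cover the set \eqref{2.15} by countably many balls $\calO$. Over each ball, identify the groups $H_1(\calK_n^\circ,\bbZ)$ by continuous deformation, and write $\Pi_E$ for \eqref{2.19}. Fix $\calO$ and $\gamma_1,\dots,\gamma_k$. By Lemma \ref{lB.1}\,$(i)$, the pairs $(E,\kappa)\in\calO\times\bbR^k$ satisfying \eqref{3.2} form a manifold of real dimension $(4n+2)+k-2n$. By Lemma \ref{l3.3}, $\calA_{n,k}$ is covered by the projections of countably many such manifolds. This is the upper bound.

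For the lower bound, start from a point $E^0$ with $E^0_1<\dots<E^0_{2n+1}<0$. The divisors with one point on the real oval over each $[E^0_{2j},E^0_{2j+1}]$, $1\le j\le n$, form the real isospectral torus $\calT^0$ of \cite{GH08}. It is a compact component of the $n$-dimensional manifold of real points of $\calX$. As the $D_j$ are real, $\calT^0$ is a single $\bbR^n$-orbit. Fix $p^0\in\calT^0$, and let $\lambda_j^0$, $\gamma_j$, $1\le j\le n$, be as in Lemma \ref{l3.3}.

By Lemma \ref{l2.2}, one can choose points $p(E)$ on the variety belonging to $E$, holomorphic in $E$ and with $p(E^0)=p^0$. Fix a large ball in $\bbR^n$. For $E$ near $E^0$, the points $\Phi_wp(E)$ are defined and obey the group law for $w$ in a complex neighborhood of that ball. By the implicit function theorem, the equation $\Phi_\lambda p(E)=p(E)$ has a solution $\lambda_j(E)$ near each $\lambda_j^0$. By \eqref{2.17}, $\lambda_j(E)=\Pi_E(\gamma_j)$. Thus $w\mapsto\Phi_wp(E)$ extends periodically to the real span $W(E)$ of the $\lambda_j(E)$, and its image is an $n$-dimensional torus.

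Write $e_0=\sum\kappa_j(E)\lambda_j(E)$. If $\kappa(E)\in\bbR^n$, the $D_0$-orbit of $p(E)$ stays in this torus. It then gives a stationary solution whose number of basic frequencies is the rational rank of $\kappa_1(E),\dots,\kappa_n(E)$. By Lemma \ref{lB.1}\,$(ii)$, $\kappa$ is a holomorphic submersion near $E^0$, and $\kappa(E^0)$ is real. Choose a $k$-dimensional rational subspace $V\subseteq\bbR^n$ passing sufficiently close to $\kappa(E^0)$. Then $\kappa^{-1}(V)$ is a nonempty manifold of dimension $2(n+1)+k$, and the rational rank equals $k$ almost everywhere on it.
\end{proof}

\begin{remark}
By Theorems \ref{t3.1} and \ref{t3.4}, for almost every curve almost every $D_0$-orbit is global, while none is bounded.
\end{remark}

\section{The time-dependent problem}\label{s4}

In this section we assume \eqref{2.15} and fix a stationary solution $u^{(0)}$ associated with $Q$. We denote the corresponding objects from Theorem \ref{t3.2} and Lemma \ref{l3.3} by $p$, $\calT$, $W$, $\Lambda$, $\lambda_j$, $\gamma_j$, and $\kappa$. Following \cite[Sect.\ 4]{GH03}, a solution of the \emph{algebro-geometric initial value problem} on $I$ is a function $u$ as in Hypothesis \ref{h2.1} such that
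\begin{equation}\label{4.1}
\CH_r(u)=0,\quad u(\dott,0)=u^{(0)},
\end{equation}
and such that $u(\dott,t)$ is a stationary solution associated with $Q$ for every $t\in I$. Uniqueness will refer to this class. To the flow \eqref{2.6} we assign the vector
\begin{equation}\label{4.2}
v=\sum_{s=0}^r\tilde c_{r-s}\hat v_s\in\bbC^n,\quad\hat v_s=(\hat c_s,\hat c_{s-1},\dots,\hat c_{s-n+1}).
\end{equation}

\begin{lemma}\label{l4.1}
Let $u$ satisfy Hypothesis \ref{h2.1}, and suppose that every $u(\dott,t)$ is a stationary solution associated with $Q$, with orbit $p(x,t)\in\calX$. Then $\CH_r(u)=0$ if and only if $\partial_tp=D^v(p)$.
\end{lemma}

\begin{proof}
By \eqref{2.9}, $\tilde f_r-\sum_{j<n}v_jf_j$ is a constant multiple of $f_n$. By \eqref{2.14} and $D_n=0$, the equation $\CH_r(u)=0$ therefore reads $m_t=D^vm$. This proves sufficiency.

Conversely, \eqref{2.3} shows that $p$ is $C^1$ in $t$, as are its $x$-derivatives. Write $\partial_tp=D^a(p)$ with $a=a(x,t)\in\bbC^n$. The forms $\sigma_\ell$ are closed, and $\sigma_\ell(\partial_xp)$ is constant for $1\le\ell\le n$. Hence $a$ does not depend on $x$. Fix $t$ and put $b=a(t)-v$. Then $D^bm=0$ along the orbit $p(\dott,t)$. Apply $D^b$ to \eqref{2.7}, viewed as an identity on $\calX$ with $\partial_x=D_0$. By \eqref{2.3} and induction on $\ell$, the bounded function $D^bf_\ell$ is annihilated by $4-\partial_x^2$ and hence vanishes. By \eqref{2.20}, $D^b=0$ along the orbit. Lemma \ref{l2.2} gives $b=0$.
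\end{proof}

\begin{theorem}\label{t4.2}
Assume \eqref{2.15}.

$(i)$ The algebro-geometric initial value problem has a unique maximal solution $u$, defined on $\bbR\times(T_-,T_+)$ with $T_-<0<T_+$. It is real analytic, and each $u(\dott,t)$ is quasi-periodic with frequency vector $\kappa$. If $T_\pm$ is finite, then $\|m(\dott,t)\|_\infty\to\infty$ as $t\to T_\pm$.

$(ii)$ If $\|m(\dott,t)\|_\infty$ is bounded on $[0,T_+)$ or on $(T_-,0]$, then $T_\pm=\pm\infty$. In this case $u$ is quasi-periodic in $(x,t)$, that is, the composition of a linear map from $\bbR^2$ into a torus of dimension at most $n$ with a real analytic function.
\end{theorem}

\begin{proof}
$(i)$ Let $(T_-,T_+)$ be the open interval of all $t$ for which $\Phi_{tv}$ is defined on the entire compact set $\calT$. Since the fields commute, $\Phi_{tv}\calT$ is again a $W$-orbit with lattice $\Lambda$. By Lemmas \ref{l2.4} and \ref{l4.1},
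\[
u(x,t)=u(\Phi_{tv}\Phi_{xe_0}p)
\]
is a solution with the stated regularity and frequencies. For any solution on an interval $I$, the same lemmas show that $p(x,t)=\Phi_{tv}p(x,0)$ and that this is bounded locally uniformly in $t$. As the points $p(x,0)$ are dense in $\calT$, continuous dependence on initial data gives $I\subseteq(T_-,T_+)$. This proves uniqueness.

If $T_+<\infty$, the tori $\Phi_{tv}\calT$ cannot remain in a bounded set along a sequence $t\uparrow T_+$, since the flow could then be continued. The bound in Lemma \ref{l2.4}\,$(i)$ now shows that $\|m(\dott,t)\|_\infty\to\infty$. The same applies to $T_-$.

$(ii)$ Consider $t\ge0$. By $(i)$, $T_+=\infty$, and by Lemma \ref{l2.4}\,$(i)$ the tori $\Phi_{tv}\calT$, $t\ge0$, are uniformly bounded. Their set $\calC$ of limit points as $t\to\infty$ is compact and invariant under $S=\bbR e_0+\bbR v$. Let $q\in\calC$ be the limit of a sequence $\Phi_{t_iv}p$, $t_i\to\infty$. For large $i$ one has $\Phi_{t_iv}p=\Phi_wq$ with $w$ small. By \eqref{A.1}, $\Phi_w\calC$ is compact and $S$-invariant. It contains $\Phi_{t_iv}p$, and hence $p$. So the $S$-orbit of $p$ is complete and bounded. Since $\calX=\calX_\reg$, Lemma \ref{lA.1} shows that its closure is a torus of dimension at most $n$ on which $S$ acts linearly.
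\end{proof}

We call $u^{(0)}$ \emph{nonresonant} if it has $n$ basic frequencies. By Theorem \ref{t3.4}, all other stationary solutions belong to a subset of $\calA_n$ of lower dimension. In the nonresonant case $\lambda_1,\dots,\lambda_n$ is a basis of $\bbC^n$. So there is a unique $\omega\in\bbC^n$ with $v=\sum\omega_j\lambda_j$, that is,
\begin{equation}\label{4.3}
\frac12\sum_{j=1}^n\omega_j\int_{\gamma_j}\frac{z^{n-s}dz}{y}=v_s,\quad 0\le s\le n-1.
\end{equation}
By Lemma \ref{l3.3}, $\calK_n$ has a canonical homology basis whose $a$-cycles generate a group containing all $\bar\gamma_j$. Let $\tau$ be the corresponding normalized period matrix. Our principal time-dependent result is the following.

\begin{theorem}\label{t4.3}
Assume \eqref{2.15}, and let $u^{(0)}$ be nonresonant. There exist a bounded convex domain $B\subset\bbR^n$ containing $0$, with
\begin{equation}\label{4.4}
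\vol(B)\le\det(\Im\tau),
\end{equation}
and a holomorphic $\bbZ^n$-periodic function $\calU$ on $\bbR^n+iB$, both depending only on $u^{(0)}$ and the basis of $\Lambda$, such that the following holds. For every $r\in\bbN_0$ and all constants $\tilde c_1,\dots,\tilde c_r$, the maximal solution is given by
\begin{equation}\label{4.5}
u(x,t)=\calU(\kappa x+\omega t),\quad(T_-,T_+)=\{t\in\bbR\mid t\Im\omega\in B\}.
\end{equation}
Consequently, if $\omega\in\bbR^n$, the solution is global and quasi-periodic. If $\omega\notin\bbR^n$, both $T_-$ and $T_+$ are finite, and $\|m(\dott,t)\|_\infty\to\infty$ as $t\to T_\pm$.
\end{theorem}

\begin{proof}
Take $B$ and $\Psi$ from Lemma \ref{lA.2}, and use the coordinates $\vartheta\in\bbC^n$ given by $w=\sum\vartheta_j\lambda_j$. Then $W$ becomes $\bbR^n$ and $\Lambda$ becomes $\bbZ^n$. Put $\calU=u\circ\Psi$. As long as $t\Im\omega\in B$, one has
\[
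\Phi_{tv}\Psi(\vartheta)=\Psi(\vartheta+t\omega),\quad\vartheta\in\bbR^n.
\]
By Lemma \ref{lA.2}, these tori become unbounded when $t\Im\omega$ approaches $\partial B$. Together with the proof of Theorem \ref{t4.2}\,$(i)$ this gives \eqref{4.5}.

Next we prove \eqref{4.4}. Write $J=\bbC^n/(\bbZ^n+\tau\bbZ^n)$, which has volume $\det(\Im\tau)$. By Lemmas \ref{l2.3} and \ref{lA.2}, $\Psi$ induces an injective holomorphic map from $(\bbR^n/\bbZ^n)+iB$ into $J$. Let $Z\colon\bbR^n+iB\to\bbC^n$ be a lift of this map. The $\bar\gamma_j$ are independent integer combinations of $a$-cycles, so
\[
Z(\vartheta)=M\vartheta+(\text{a $\bbZ^n$-periodic map})
\]
with an integer matrix $M$ satisfying $\det M\ne0$. By Stokes' theorem,
\[
\int_{[0,1]^n}\det Z'(\xi+i\eta)\,d\xi=\det M,\quad\eta\in B.
\]
Injectivity and the Cauchy--Schwarz inequality now yield
\[
\det(\Im\tau)\ge\int_B\int_{[0,1]^n}|\det Z'(\xi+i\eta)|^2\,d\xi\,d\eta\ge(\det M)^2\vol(B)\ge\vol(B).
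\]
An open convex set of finite volume is bounded. The last assertions follow from \eqref{4.5} and Theorem \ref{t4.2}\,$(i)$.
\end{proof}

The criterion $\omega\in\bbR^n$ involves the initial divisor only through the cycles $\gamma_j$. It is rarely satisfied.

\begin{theorem}\label{t4.4}
$(i)$ Fix $r\in\bbN$ and $\tilde c_1,\dots,\tilde c_r$. There is a subset of $\calA_n$ of Hausdorff dimension at most $3n+1$ such that, for every $E\in\calA_n$ outside this subset, every stationary solution associated with $Q$ blows up in finite time in both directions under the flow \eqref{2.6}.

$(ii)$ Assume \eqref{2.15}. If a nonresonant $u^{(0)}$ gives a global solution for each homogeneous flow with $r\le3n$, then $Q$ has real coefficients.
\end{theorem}

\begin{proof}
$(i)$ By Theorem \ref{t3.4} we may discard $\calA_{n,k}$ for $k<n$. The remaining curves lie in countably many manifolds $\calN=\kappa^{-1}(\bbR^n)$ as in Lemma \ref{lB.1}\,$(ii)$, one for each ball $\calO$ and each choice of $\gamma_1,\dots,\gamma_n$. Near $\calN$ the vector $\omega$ is holomorphic in $E$. By Theorem \ref{t4.3}, it suffices to show that the real analytic function $\Im\omega$ does not vanish on any nonempty open subset of $\calN$.

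Let $\hat\omega_s$ be the coordinate vector of $\hat v_s$ in the basis $\Pi_E(\gamma_j)$. Under the scaling $E\mapsto\zeta E$, with $\zeta\in\bbC$ near $1$, the $j$th component of $\Pi_E$ is multiplied by $\zeta^{-j}$, and $\hat c_j$ by $\zeta^j$. Hence
\begin{equation}\label{4.6}
\kappa(\zeta E)=\kappa(E),\quad\omega(\zeta E)=\sum_{s=0}^r\tilde c_{r-s}\zeta^s\hat\omega_s(E).
\end{equation}
Suppose $\omega$ is real on an open subset of $\calN$, and let $E$ lie in this subset. Then the polynomial in \eqref{4.6} is real for $\zeta$ in a disk and hence constant. Thus $\hat\omega_r(E)=0$, and so $\hat c_r(E)=0$. In holomorphic coordinates $\calN$ is $\bbR^n\times\bbC^{n+1}$, so the polynomial $\hat c_r$ vanishes identically. This is impossible, since $\hat c_r(E)>0$ when all $E_\nu$ are positive.

$(ii)$ By Theorem \ref{t4.3}, $\hat v_0,\dots,\hat v_{3n}\in W$. The first $n$ of these vectors form a triangular basis of $\bbC^n$, and hence a real basis of $W$. Their last components are $0,\dots,0,1$, so the last component of every vector in $W$ is real. Thus $\hat c_1,\dots,\hat c_{2n+1}$ are real. By \eqref{2.8}, so are the coefficients of $Q$.
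\end{proof}

\begin{remark}
Let $u^{(0)}$ be a real nonresonant solution on the torus $\calT^0$ from the proof of Theorem \ref{t3.4}. For the CH equation \eqref{1.1}, the vector $\omega$ is real and nonzero. The stationary solution $\zeta u^{(0)}$ belongs to $\zeta E^0$ and has the vector $\zeta\omega$. So it blows up in both time directions for every $\zeta\in\bbC\setminus\bbR$, however close $\zeta$ is to $1$.
\end{remark}

\begin{example}
Let $n=1$ and assume \eqref{2.15}. Every stationary solution is periodic, say with least period $L>0$, and hence nonresonant. For \eqref{1.1} one has $v=\hat c_1=(E_1+E_2+E_3)/2$, and $u(x,t)=u^{(0)}(x+\hat c_1t)$ by analytic continuation. The solution is global if and only if $E_1+E_2+E_3$ is real. Otherwise,
\[
T_+-T_-\le\frac{2L\Im\tau}{|\Im(E_1+E_2+E_3)|}.
\]
\end{example}

\appendix
\section{Bounded orbits and tube domains}\label{A}

In this appendix $Q(0)\ne0$. Let $S\subseteq\bbC^n$ be a real subspace. A subset of $\calX$ is called $S$-invariant if the real flows of all $D^s$, $s\in S$, are complete on it and preserve it. The closure of a bounded $S$-invariant set is compact and $S$-invariant.

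On a compact set $\calC\subset\calX$, the maps $\Phi_w$ are defined for all $w$ in a fixed small ball, and they obey the group law there. Moreover, $\Phi_w$ carries integral curves of $D^s$ in its domain to integral curves of $D^s$. So if $\calC$ is $S$-invariant,
\begin{equation}\label{A.1}
\Phi_s\Phi_wq=\Phi_w\Phi_sq,\quad q\in\calC,\ s\in S,\ |w|<\varepsilon,
\end{equation}
with $\varepsilon>0$ independent of $q$ and $s$. If $q$ is regular, Lemma \ref{l2.2} shows that $w\mapsto\Phi_wq$ is a chart of $\calX$ around $q$.

\begin{lemma}\label{lA.1}
Suppose $p\in\calX_\reg$ has a complete and bounded $S$-orbit, with closure $\calC$. Then there are a real subspace $W\supseteq S$ with $W\cap iW=\{0\}$ and a discrete subgroup $\Lambda\subset W$ such that $w\mapsto\Phi_wp$ induces a homeomorphism of $W/\Lambda$ onto $\calC\cap\calX_\reg$.
\end{lemma}

\begin{proof}
For small $\varepsilon$ let $G=\{w\mid|w|<\varepsilon,\ \Phi_wp\in\calC\}$. If $w\in G$, then \eqref{A.1} shows that $\Phi_w$ maps the $S$-orbit of $p$ into $\calC$. Hence $\Phi_w\calC\subseteq\calC$. So $w+w'\in G$ whenever $w,w'\in G$ and $|w+w'|<\varepsilon$.

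Next, for $w\in G$ choose $s_i\in S$ with $\Phi_{s_i}p\to\Phi_wp$. Then $\Phi_{s_i}p=\Phi_{w_i}p$ with $w_i\to w$. By \eqref{A.1}, applied at the point $\Phi_{s_i}p$,
\[
\Phi_{-w_i}p=\Phi_{-w_i}\Phi_{-s_i}\Phi_{s_i}p=\Phi_{-s_i}\Phi_{-w_i}\Phi_{w_i}p=\Phi_{-s_i}p\in\calC.
\]
Thus $-w\in G$. So $G$ is a closed local subgroup of $\bbC^n$, and near $0$ it coincides with a real subspace $W$. Clearly $S\subseteq W$, and $\calC$ is $W$-invariant.

Let $q\in\calC$ be regular. By density, $\Phi_sp=\Phi_wq$ for some $s\in S$ and arbitrarily small $w$. As before, $\Phi_{-w}p=\Phi_{-s}q\in\calC$. Hence $w\in W$ and $q=\Phi_{s-w}p$. So $W$ acts transitively on $\calC\cap\calX_\reg$, and the stabilizer $\Lambda$ of $p$ is discrete. The orbit map is open at $0$ by the definition of $W$, and hence open everywhere.

Finally, if $w\in W\cap iW$, then $\zeta\mapsto\Phi_{\zeta w}p$ is a bounded entire map from $\bbC$ to $\bbC^{3n+1}$. It is constant by Liouville's theorem. So $D^w$ vanishes at $p$, and $w=0$.
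\end{proof}

We recall Bochner's tube theorem \cite[Thm.\ 2.5.10]{Ho}: if $\Omega\subseteq\bbR^n$ is open and connected, every holomorphic function on $\bbR^n+i\Omega$ extends holomorphically to the tube over the convex hull of $\Omega$.

\begin{lemma}\label{lA.2}
Suppose $\bbC^n=W\oplus iW$, and let the $W$-orbit of $p\in\calX_\reg$ be a torus $W/\Lambda$. Then there are a convex domain $B\subseteq W$ containing $0$ and a holomorphic map $\Psi\colon W+iB\to\calX$ with the following properties.

$(i)$ $\Psi(0)=p$ and $\partial\Psi/\partial w_j=D_j\circ\Psi$ for $0\le j\le n-1$.

$(ii)$ $\Psi(w)=\Psi(w')$ if and only if $w-w'\in\Lambda$.

$(iii)$ $\max_{w\in W}|\Psi(w+i\eta)|\to\infty$ as $\eta\in B$ tends to a point of $\partial B$.
\end{lemma}

\begin{proof}
By \eqref{A.1}, the formula $\Psi(w+i\eta)=\Phi_{i\eta}\Phi_wp$, with $w,\eta\in W$ and $\eta$ small, defines a holomorphic $\Lambda$-periodic map satisfying $(i)$. Let $B$ be the union of all convex domains $B'\ni0$ such that $\Psi$ extends holomorphically to $W+iB'$ as a map into $\bbC^{3n+1}$. Two such extensions agree on the intersection of their domains, which is convex. So $\Psi$ extends to $W+iB$, and $B$ is convex by Bochner's theorem. By the identity theorem, the extension takes values in $\calX$, is $\Lambda$-periodic, and satisfies $(i)$. Bochner's theorem also gives the following maximality property:

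$(*)$ If $B'$ is a convex domain meeting $B$, and some holomorphic map on $W+iB'$ agrees with $\Psi$ near a point of the common domain, then $B'\subseteq B$.

Suppose $(iii)$ fails, so that the tori $\Psi(W+i\eta_l)$ lie in a fixed compact set for a sequence $\eta_l\to\eta\in\partial B$. Then $\Phi_{i\eta'}\Psi(w+i\eta_l)$ defines a holomorphic continuation of $\Psi$ over a ball around $\eta_l$ whose radius does not depend on $l$. By $(*)$, $\eta\in B$, a contradiction.

Finally, let $\Psi(w)=\Psi(w+h)$ with $h=h_1+ih_2$ and $h_1,h_2\in W$. By $(i)$, the maps $\Psi(\dott+h)$ and $\Psi$ agree near $w$. So $(*)$ gives $B-h_2\subseteq B$, and by symmetry $B+h_2\subseteq B$. Hence $\bbR h_2\subseteq B$, and $\Psi$ has the period $h$. Being periodic under $\Lambda+\bbZ h$, the map $\Psi$ is bounded on $W+i\bbR h_2$, which contains $\bbC h_2$. Liouville's theorem and Lemma \ref{l2.2} give $h_2=0$. Then $\Psi(h)=p$ with $h\in W$, that is, $h\in\Lambda$.
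\end{proof}

\section{Variation of periods}\label{B}

Let $\calO$ be a ball in the set \eqref{2.15}, and identify the homology groups of the curves $\calK_n^\circ$ over $\calO$ by continuous deformation.

\begin{lemma}\label{lB.1}
$(i)$ Let $\gamma\in H_1(\calK_n^\circ,\bbC)$. The holomorphic map $E\mapsto\Pi_E(\gamma)$ has rank $n$ at every point where \eqref{3.2} holds.

$(ii)$ Let $\gamma_1,\dots,\gamma_n\in H_1(\calK_n^\circ,\bbZ)$. Where the vectors $\Pi_E(\gamma_j)$ form a basis of $\bbC^n$, define $\kappa(E)$ by $e_0=\sum\kappa_j(E)\Pi_E(\gamma_j)$. On the open subset where $\sum\kappa_j(E)\int_{\gamma_j}dz/y\ne0$, the map $\kappa$ is a holomorphic submersion. In this subset, $\calN=\kappa^{-1}(\bbR^n)$ is given by $\bbR^n\times\bbC^{n+1}$ in suitable local holomorphic coordinates.
\end{lemma}

\begin{proof}
$(i)$ Represent $\gamma$ by cycles avoiding the branch points. For rational functions $\varphi$ with finite poles only at the $E_\nu$, put $\calI(\varphi)=\frac12\int_\gamma\varphi\,dz/y$. By \eqref{3.2},
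\begin{equation}\label{B.1}
\calI(1)\ne0,\quad\calI(z^\ell)=0,\quad 1\le\ell\le n-1.
\end{equation}
Let $\calI_\nu=\calI(z/(z-E_\nu))$. For $1\le\ell\le n$, the function $(z^\ell-E_\nu^{\ell-1}z)/(z-E_\nu)$ is a linear combination of $z,\dots,z^{\ell-1}$. Hence, at the given point,
\[
\frac{\partial\,\calI(z^\ell)}{\partial E_\nu}=\frac12\,\calI\Big(\frac{z^\ell}{z-E_\nu}\Big)=\frac12E_\nu^{\ell-1}\calI_\nu.
\]
By the Vandermonde determinant, this matrix has rank $n$ provided at least $n$ of the $2n+1$ numbers $\calI_\nu$ are nonzero.

Suppose instead that $\calI_\nu=0$ for all $\nu$ in a set $\Sigma$ of $n+1$ indices. Put $A=\prod_{\nu\in\Sigma}(z-E_\nu)$ and $C=Q/A$, so that $\deg C=n$. One computes
\[
d\Big(\frac yA\Big)=\varphi\,\frac{dz}{2y},\quad\varphi=C+zC'-\frac{zCA'}{A}.
\]
Hence $\calI(\varphi)=0$. At infinity the coefficient of $z^n$ in $\varphi$ is $1+n-(n+1)=0$. So $\varphi-C(0)$ is a linear combination of $z,\dots,z^{n-1}$ and of the functions $z/(z-E_\nu)$, $\nu\in\Sigma$. It follows that $0=\calI(\varphi)=C(0)\calI(1)$. This contradicts \eqref{2.15} and \eqref{B.1}.

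$(ii)$ Differentiate the identity $\sum\kappa_j(E)\Pi_E(\gamma_j)=e_0$ with respect to $E$, and apply $(i)$ to $\gamma=\sum\kappa_j\gamma_j$ with the coefficients frozen. This shows that $d\kappa$ is onto. The last claim follows from the implicit function theorem.
\end{proof}

\end{document}
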